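\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\fL}{\mathfrak L}
\newcommand{\p}{\partial}
\newcommand{\DG}{\Delta^{\!\Gamma}}
\newcommand{\DP}{\Delta^{\!\partial P}}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Global minimality of spectral partitions]{A sharp threshold for the global minimality of non-bipartite spectral partitions}
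\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkolaiko, Canzani, Cox and Marzuola showed that a Courant-sharp eigenfunction of the partition Laplacian generates a partition of least energy within a homologically defined class. We give a spectral condition under which this class can be replaced by the set of all partitions. A nodal $k$-partition without cracks is globally minimal if its energy is at most a quarter of the way from the bottom of the spectrum to the minimal energy of a $(k+1)$-partition. It is then automatically Courant sharp, and strictly below this threshold it is the unique minimizer, with an explicit stability estimate. The constant $1/4$ is optimal for every $k\ge3$. As applications, we identify the minimal partitions of explicit hyperbolic surfaces of every genus and of a family of planar domains.
\end{abstract}

\maketitle

\section{Introduction}

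Throughout, $M$ is a compact, connected, oriented Riemannian surface with interior $M^o$. Its boundary is piecewise $C^1$ or empty, and carries Dirichlet conditions. We fix $k\ge2$ and write $\cP_k$ for the set of \emph{$k$-partitions}, that is, families $P=\{\Omega_i\}_{i=1}^k$ of disjoint, nonempty, connected open subsets of $M^o$. The \emph{energy} of $P$ and the minimal energy are
\[
\Lambda(P)=\max_i\lambda_1(\Omega_i),\qquad \fL_k=\inf_{P\in\cP_k}\Lambda(P),
\]
where $\lambda_1\le\lambda_2\le\cdots$ denote Dirichlet eigenvalues. A partition attaining $\fL_k$ is \emph{minimal}. The min-max principle gives $\fL_k\ge\lambda_k(M)$.

Helffer, Hoffmann-Ostenhof and Terracini \cite{HHOT} proved that the bipartite minimal partitions are exactly the nodal partitions of Courant-sharp Laplacian eigenfunctions. Non-bipartite minimal partitions have been identified by arguments adapted to particular geometries: the sphere \cite{HHOTsphere}, thin tori \cite{HHOtori,BNL}, thin Neumann cylinders \cite{HHOcyl} and, recently, the disk \cite{Sun}.

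The closest general result is formulated in terms of cuts. A \emph{cut} $\Gamma$ is a finite union of regular $C^1$ arcs that meet each other and $\p M$ only at their endpoints, and transversely. An interior point where an odd number of arcs end is an \emph{odd point}. Let $W^{1,2}_0(M;\Gamma)$ consist of the functions in $W^{1,2}(M^o\setminus\Gamma)$ that vanish on $\p M$ and have opposite traces on the two sides of $\Gamma$. The Dirichlet integral on this space defines the \emph{partition Laplacian} $-\DG$, with eigenvalues $\lambda_n(\Gamma)$.

The \emph{nodal partition} $P_\psi$ of an eigenfunction $\psi$ consists of the components of $\{|\psi|>0\}$. If $\psi$ has eigenvalue $\lambda$, the number of these \emph{nodal domains} is at most $\min\{n:\lambda_n(\Gamma)=\lambda\}$; see \cite{BCHS,BCCM}. When equality holds, $\psi$ is \emph{Courant sharp}. Finally, $\cP_k(\Gamma)$ denotes the set of $k$-partitions whose boundary set $\p P=\bigcup_i\overline{\p\Omega_i\setminus\p M}$ contains a cut homologous to $\Gamma$, modulo $2$ and relative to $\p M$.

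\begin{theorem}[Berkolaiko, Canzani, Cox, Marzuola {\cite[Thm.~1.6]{BCCM}}]
\label{thm:BCCM}
Every $\tilde P\in\cP_k(\Gamma)$ satisfies $\Lambda(\tilde P)\ge\lambda_k(\Gamma)$. Hence, if $\psi$ is Courant sharp with $k$ nodal domains, then $P_\psi$ has least energy in $\cP_k(\Gamma)$.
\end{theorem}

The restriction to $\cP_k(\Gamma)$ is a serious one. For example, it forces the boundary set of a competitor to pass through every odd point of $\Gamma$. Our purpose is to remove it under a spectral condition with an optimal constant. The partitions we consider are the following.

\begin{define}
\label{def:crack}
A partition $\{\Omega_i\}$ has \emph{no cracks} if $M^o\cap\operatorname{int}\overline{\Omega_i}=\Omega_i$ for each $i$.
\end{define}

This means that no subdomain lies on both sides of a boundary arc, a property that minimal partitions are known to have \cite{HHOT}. Odd points at which three or more arcs meet are allowed.

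The threshold in our result is
\begin{equation}
\label{tau}
\tau_k=\tfrac34\lambda_1(M)+\tfrac14\fL_{k+1}\ \ge\ \tfrac34\lambda_1(M)+\tfrac14\lambda_{k+1}(M).
\end{equation}
The lower bound allows us to estimate $\tau_k$ from two eigenvalues of the ordinary Laplacian.

To compare partitions, let $\psi$ be an $L^2$-normalized eigenfunction with nodal domains $\Omega_1,\dots,\Omega_k$, and put $\psi_i=|\psi|\mathbf 1_{\Omega_i}$. If $\tilde P\in\cP_k$ has normalized positive groundstates $\tilde\psi_1,\dots,\tilde\psi_k$, we set
\[
D(\tilde P)=1-\max_{\sigma\in S_k}\sum_{i=1}^k\langle\tilde\psi_{\sigma(i)},\psi_i\rangle^2 .
\]
This number lies in $[0,1]$. It vanishes exactly when $\tilde P$ and $P_\psi$ have the same groundstates, in which case we regard the two partitions as equal.

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be any cut, and let $\psi$ be a normalized eigenfunction of $-\DG$ with eigenvalue $\lambda$. Suppose $P_\psi$ is a $k$-partition with no cracks and $\lambda\le\tau_k$.
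\begin{enumerate}
\item For every $\tilde P\in\cP_k$ we have
\begin{equation}
\label{main}
\Lambda(\tilde P)\ge\lambda+(\tau_k-\lambda)\,D(\tilde P).
\end{equation}
Thus $P_\psi$ is minimal, and it is the only minimal $k$-partition if $\lambda<\tau_k$.
\item The eigenfunction $\psi$ is Courant sharp, $\lambda_k(\Gamma)=\lambda=\fL_k$, and $\lambda_{k+1}(\Gamma)\ge\tau_k$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the topology or regularity of $\tilde P$, and $M$ need not have any symmetry. Our second result says that the threshold cannot be raised.

\begin{theorem}
\label{thm:sharp}
For every $k\ge3$ and $\eta>0$ there exist a closed surface $M$, a cut $\Gamma$ and a Courant-sharp eigenfunction $\psi$ of $-\DG$, with simple eigenvalue $\lambda$, such that
\[
\lambda_{k+1}(M)\ge(4-\eta)\lambda,\qquad\lambda_{k+1}(\Gamma)\ge(4-\eta)\lambda,
\]
and $P_\psi$ is a $k$-partition with no cracks that is not minimal.
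\end{theorem}

So Theorem~\ref{thm:main} is false with $(1-\theta)\lambda_1(M)+\theta\fL_{k+1}$ in place of $\tau_k$ for every $\theta>1/4$, even if Courant sharpness is added as a hypothesis. In particular, the topological restriction in Theorem~\ref{thm:BCCM} cannot simply be deleted. The case $k=2$ is different because a nodal $2$-partition with no cracks is bipartite.

Berkolaiko, Canzani, Cox, Kuchment and Marzuola \cite{BCCKM} proved that a bipartite local minimum of $\Lambda$ is a global minimum. For a non-bipartite one they obtained minimality in $\cP_k(\p P)$. Below the threshold we can close this gap. In their terminology, an \emph{equipartition with corners} has no cracks and consists of piecewise smooth subdomains that have the same first eigenvalue and whose closures cover $M$. Local minimality refers to deformations by diffeomorphisms, and criticality to those deformations that preserve the equipartition property.

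\begin{cor}
\label{cor:equiv}
For an equipartition with corners $P\in\cP_k$ with $\Lambda(P)\le\tau_k$, the following are equivalent: \textup{(a)} $P$ is minimal; \textup{(b)} $P$ is locally minimal; \textup{(c)} $P$ is critical; \textup{(d)} $P$ is the nodal partition of a Courant-sharp eigenfunction of $-\DP$.
\end{cor}

Section~\ref{sec:app} contains several applications. Here is one in which the adjacency graph of the partition can be any connected cubic graph without loops.

\begin{theorem}
\label{thm:pants}
Let $M$ be a closed hyperbolic surface of genus $g\ge2$, obtained by gluing $2g-2$ pairs of pants so that the endpoints of their seams match. Suppose that all boundary geodesics have the same length $L\le1/7$ and that no pair of pants is glued to itself. Then the pairs of pants form the unique minimal $(2g-2)$-partition of $M$.
\end{theorem}

\begin{rem}
The condition $\lambda\le\tau_k$ is sufficient but not necessary. It typically holds when $M$ consists of $k$ chambers joined by necks. It fails for the three equal sectors of the flat unit disk, where $\lambda\approx20.2$ and $\tau_3\approx10.9$, although that partition is minimal \cite{Sun}. Also, the surfaces in Theorem~\ref{thm:sharp} have genus $2k+1$. We do not determine the best constant on a surface of prescribed topology, such as the sphere.
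\end{rem}

The proof views the groundstates of a partition as a map into a tree with $k$ legs, and studies the pointwise distance between two such maps. This device comes from the theory of harmonic maps \cite{GS}, and it underlies the uniqueness theorems for convex segregation problems in \cite[\S4]{CTVind} and \cite{WZ}. Our problem is not convex, so we must show that the distance function has a large Rayleigh quotient. We do this by making it the real part of a complex function and doubling the argument of that function, which accounts for the factor $4$. The free parameters are then fixed by a topological argument, in the tradition of Hersch \cite{Her}.

\subsection*{Outline}
Section~\ref{sec:proof} reduces Theorem~\ref{thm:main} and Corollary~\ref{cor:equiv} to Proposition~\ref{prop:key}, whose proof occupies Section~\ref{sec:double}. The examples of Theorem~\ref{thm:sharp} are built in Section~\ref{sec:sharp}. Section~\ref{sec:gen} extends the main inequality to all dimensions and to a more flexible threshold, and Section~\ref{sec:app} gives the applications.

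\section{Large sets and proof of Theorem~\ref{thm:main}}
\label{sec:proof}

In this section and the next, $\psi$ satisfies the hypotheses of Theorem~\ref{thm:main} and $\tau=\tau_k$. We write $H=W^{1,2}_0(M^o)$ and
\[
q_t(f)=\int_M\big(|\nabla f|^2-t|f|^2\big)\,dV .
\]
The same symbol denotes the associated bilinear form, and the corresponding form on $W^{1,2}_0(M;\Gamma)$. We will often use the standard fact that if $f\in H$ is continuous on $M^o$ and $O\subset M^o$ is open, then
\begin{equation}
\label{restrict}
f=0\text{ on }\p O\cap M^o\quad\Longrightarrow\quad f\mathbf 1_O\in W^{1,2}_0(O).
\end{equation}

\subsection{Nodal partitions without cracks}

Near an interior point that is not odd, changing signs on alternate sectors of $\Gamma$ turns $\psi$ into a smooth solution of $-\Delta u=\lambda u$. Near an odd point the same procedure, carried out in the square root of a conformal coordinate, gives a smooth odd solution of a Schr\"odinger equation. Hence $|\psi|\in H$ is continuous on $M^o$ and vanishes at the odd points. The zeros of such a solution at which the gradient also vanishes are isolated \cite{HW}. So, outside a locally finite set $S\subset M^o$, the nodal set is a smooth curve on which the gradient does not vanish.

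By \eqref{restrict}, $\psi_i$ belongs to $W^{1,2}_0(\Omega_i)$. It is a positive eigenfunction there, so $\lambda_1(\Omega_i)=\lambda$. The absence of cracks enters only through the next lemma, which gives the extremality conditions of Conti, Terracini and Verzini \cite{CTV}.

\begin{lemma}
\label{lem:super}
Let $\hat\psi_i=\psi_i-\sum_{j\ne i}\psi_j$. Then
\begin{equation}
\label{super}
q_\lambda(\psi_i)=0,\qquad q_\lambda(v,\hat\psi_i)\ge0\quad\text{for all nonnegative }v\in H.
\end{equation}
\end{lemma}

\begin{proof}
Only the inequality needs proof. Off the nodal set we have $(-\Delta-\lambda)\hat\psi_i=0$. Near a nodal point outside $S$, write $|\psi|=|u|$ with $u$ a smooth solution. The sides $\{u>0\}$ and $\{u<0\}$ belong to different nodal domains. If one of these is $\Omega_i$, then $\hat\psi_i=\pm u$ is a solution. Otherwise $\hat\psi_i=-|u|$, and $(-\Delta-\lambda)\hat\psi_i$ equals $2|\nabla u|$ times arclength on the nodal curve.

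This proves the inequality for nonnegative $v\in C_0^\infty(M^o\setminus S)$. Since $S$ has zero capacity, these functions are dense among the nonnegative elements of $H$.
\end{proof}

\subsection{Large sets}

Let $Q=q_{\fL_{k+1}}$. Since $\fL_{k+1}>\lambda_1(M)$, we have $\fL_{k+1}>\tau$, and so
\begin{equation}
\label{P1}
f\ne0\text{ and }q_\tau(f)\le0\quad\Longrightarrow\quad Q(f)<0 .
\end{equation}

\begin{define}
An open set $O\subset M^o$ is \emph{large} if $Q(f)<0$ for some $f\in W^{1,2}_0(O)$, and \emph{small} otherwise.
\end{define}

Open subsets and disjoint unions of small sets are small. In particular, a large set has a large component, and the definition of $\fL_{k+1}$ shows that
\begin{equation}
\label{P2}
\text{$M$ does not contain $k+1$ disjoint large sets.}
\end{equation}
Each $\Omega_i$ is large by \eqref{P1}. Consequently, no $\Omega_i$ contains two disjoint large sets.

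Let $U$ be the real span of $\psi_1,\dots,\psi_k$, and let $\Sigma$ be the simplex of all $c=(c_0,\dots,c_k)$ with $c_i\ge0$ and $\sum c_i=1$. The following proposition is the heart of the argument.

\begin{prop}
\label{prop:key}
For $c\in\Sigma$ and $1\le i\le k$, let $d_c\in H$ and $e_{c,i}\in W^{1,2}(\Omega_i)$ be real functions, continuous on $M^o$ and $\Omega_i$ respectively, that depend continuously on $c$ in the $W^{1,2}$ norm. Suppose that $d_c\ge0$, that $|e_{c,i}|=d_c$ on $\Omega_i$, and that for $1\le i\le k$:
\begin{enumerate}
\item[(i)] $\{e_{c,i}>0\}$ is small whenever $c_i=0$;
\item[(ii)] $\{e_{c,i}<0\}$ is small whenever $c_0=0$.
\end{enumerate}
Then there is a $c\in\Sigma$ for which $q_\tau(d_c)\ge0$ and $d_c\notin U\setminus\{0\}$.
\end{prop}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Since $D\le1$, we may assume that $\tilde P=\{\tilde\Omega_j\}$ has $\Lambda(\tilde P)<\tau$. Then every $\tilde\Omega_j$ is large, so no $\tilde\Omega_j$ contains two disjoint large sets. The array $(\Omega_i\cap\tilde\Omega_j)_{i,j}$ therefore has at most one large entry in each row and each column. After relabeling $\tilde P$,
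\begin{equation}
\label{match}
\Omega_i\cap\tilde\Omega_j\text{ is small whenever }i\ne j .
\end{equation}

Choose nonnegative, $L^2$-normalized $v_j\in C_0^\infty(\tilde\Omega_j)$ with $\mu_j=\int|\nabla v_j|^2\,dV<\tau$, and put $m_j=\langle v_j,\psi_j\rangle$. With $j$ running from $1$ to $k$, define
\[
d_c=\sum_j|c_jv_j-c_0\psi_j|,\qquad
e_{c,i}=\Big(c_iv_i-\sum_{j\ne i}c_jv_j-c_0\psi_i\Big)\Big|_{\Omega_i}.
\]
At most one $v_j$ is nonzero at any point, so $|e_{c,i}|=d_c$ on $\Omega_i$. If $c_i=0$, then $\{e_{c,i}>0\}$ is empty. If $c_0=0$, then $\{e_{c,i}<0\}$ lies in $\bigcup_{j\ne i}\Omega_i\cap\tilde\Omega_j$, which is small by \eqref{match}.

Let $c$ be the point given by Proposition~\ref{prop:key}. At the vertex $(1,0,\dots,0)$ we have $d_c=\sum\psi_j\in U\setminus\{0\}$, so $c$ is not this vertex. Thus $c_1,\dots,c_k$ are not all zero.

On $\Omega_i$ we may replace $d_c$ by $e_{c,i}$ in the integrand of $q_\tau$, while $d_c=\sum_jc_jv_j$ off $\bigcup_i\Omega_i$. Expanding the squares gives
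\[
q_\tau(d_c)=\sum_jc_j^2\,q_\tau(v_j)+c_0^2\sum_jq_\tau(\psi_j)-2c_0\sum_jc_j\,q_\tau(v_j,\hat\psi_j).
\]
Lemma~\ref{lem:super} and the bound $\hat\psi_j\le\psi_j$ yield $q_\tau(v_j,\hat\psi_j)\ge-(\tau-\lambda)m_j$. Since $q_\tau(d_c)\ge0$, it follows that
\begin{equation}
\label{quad}
\sum_jc_j^2(\tau-\mu_j)+c_0^2(\tau-\lambda)\le2c_0(\tau-\lambda)\sum_jc_jm_j .
\end{equation}
The left side is positive, so $c_0>0$ and $\lambda<\tau$. If $\lambda=\tau$, this shows that no partition has energy below $\tau$, and we are done.

Otherwise, we insert
\[
2c_0(\tau-\lambda)c_jm_j\le c_j^2(\tau-\mu_j)+c_0^2(\tau-\lambda)^2\frac{m_j^2}{\tau-\mu_j}
\]
into \eqref{quad} and obtain $\sum_jm_j^2/(\tau-\mu_j)\ge1/(\tau-\lambda)$. The labeling \eqref{match} does not depend on the $v_j$, so we can let $v_j\to\tilde\psi_j$ in $W_0^{1,2}(\tilde\Omega_j)$. The result is
\begin{equation}
\label{temple}
\sum_{j=1}^k\frac{\langle\tilde\psi_j,\psi_j\rangle^2}{\tau-\lambda_1(\tilde\Omega_j)}\ge\frac1{\tau-\lambda}.
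\end{equation}
The left side is at most $(1-D(\tilde P))/(\tau-\Lambda(\tilde P))$, and \eqref{main} follows by rearranging.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The functions $\chi_i=\psi\mathbf 1_{\Omega_i}$ span a $k$-dimensional subspace $U_\Gamma$ of $W^{1,2}_0(M;\Gamma)$ on which $q_\lambda$ vanishes. Hence $\lambda_k(\Gamma)\le\lambda$. We claim that no finite linear combination $u$ of eigenfunctions of $-\DG$ satisfies
\begin{equation}
\label{neg}
q_\tau(u+\chi)<0\quad\text{for all }\chi\in U_\Gamma .
\end{equation}
Given such a $u$, set
\[
u_c=c_0c_1\cdots c_k\,u+\sum_{i=1}^k(c_i-c_0)\chi_i,\qquad d_c=|u_c|,\qquad e_{c,i}=(u_c\sgn\psi)\big|_{\Omega_i}.
\]
The sign changes of $u_c$ and $\psi$ across $\Gamma$ cancel, so $e_{c,i}$ is smooth in $\Omega_i$. On the boundary of $\Sigma$ we have $e_{c,i}=(c_i-c_0)\psi_i$, so the sets in (i) and (ii) are empty. Thus Proposition~\ref{prop:key} applies. However, $d_c\in U\setminus\{0\}$ on the boundary of $\Sigma$, and $q_\tau(d_c)=q_\tau(u_c)<0$ in its interior by \eqref{neg}. This contradiction proves the claim.

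Suppose $\lambda_{k+1}(\Gamma)<\tau$. Some nonzero combination $u$ of the first $k+1$ eigenfunctions is $q_\tau$-orthogonal to $U_\Gamma$. Then $q_\tau(u+\chi)=q_\tau(u)+q_\tau(\chi)<0$, contrary to the claim.

Suppose next that $\lambda_k(\Gamma)<\lambda$. Since $\sum\chi_i=\psi$ and $q_\lambda(\,\cdot\,,\psi)=0$, being $q_\lambda$-orthogonal to $U_\Gamma$ imposes at most $k-1$ conditions. Some nonzero combination $u$ of the first $k$ eigenfunctions satisfies them, and $q_\tau(u+\chi)\le q_\lambda(u+\chi)=q_\lambda(u)<0$. This again contradicts the claim.

Therefore $\lambda_k(\Gamma)=\lambda$. Since $\psi$ has $k$ nodal domains, the Courant bound recalled in the introduction shows that it is Courant sharp.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) follow from the definitions. By \cite[Thm.~1.5]{BCCKM}, $P$ is critical if and only if it is the nodal partition of an eigenfunction of $-\DP$. Theorem~\ref{thm:main} now gives (c)$\Rightarrow$(d)$\Rightarrow$(a).
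\end{proof}

\section{Angle doubling}
\label{sec:double}

We now prove Proposition~\ref{prop:key}. There are two ingredients, one analytic and one topological.

\subsection{The doubling map}

Define $T\colon\mathbb C\to\mathbb C$ by $T(z)=z^2/|z|$ and $T(0)=0$. For $x+\ii y\ne0$ we have
\begin{equation}
\label{Txy}
T(x+\ii y)=\frac{x^2-y^2+2\ii xy}{\sqrt{x^2+y^2}}.
\end{equation}

\begin{lemma}
\label{lem:double}
For any open $O\subset M^o$, the map $z\mapsto T(z)$ is continuous on the complex space $W^{1,2}(O)$ and preserves $W^{1,2}_0(O)$. For complex-valued $z\in H$ we have
\begin{equation}
\label{P3}
Q\big(T(z)\big)\le4q_\tau(z).
\end{equation}
\end{lemma}

\begin{proof}
Since $T$ is Lipschitz and fixes $0$, it preserves both spaces. It is smooth away from $0$. Thus $\nabla T(z)=T'(z)\nabla z$ almost everywhere on $\{z\ne0\}$, while $\nabla T(z)=\nabla z=0$ almost everywhere on $\{z=0\}$. In polar coordinates $T(re^{\ii\vartheta})=re^{2\ii\vartheta}$, which gives
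\begin{equation}
\label{grad}
|\nabla T(z)|^2=4|\nabla z|^2-3\big|\nabla|z|\big|^2 .
\end{equation}

Suppose $z_n\to z$ in $W^{1,2}(O)$ and, after passing to a subsequence, almost everywhere. On $\{z\ne0\}$ we have $\nabla T(z_n)\to\nabla T(z)$ in $L^2$, because $T'(z_n)\to T'(z)$ boundedly. On $\{z=0\}$ the same holds because $|\nabla T(z_n)|\le2|\nabla z_n|$. This proves continuity.

Finally, $|T(z)|=|z|$ and $\int|\nabla|z||^2\,dV\ge\lambda_1(M)\int|z|^2\,dV$. So \eqref{grad} gives
\[
Q\big(T(z)\big)\le4\int_M|\nabla z|^2\,dV-\big(3\lambda_1(M)+\fL_{k+1}\big)\int_M|z|^2\,dV=4q_\tau(z).\qedhere
\]
\end{proof}

\subsection{A balancing lemma}

The next statement is a variant of the Knaster--Kuratowski--Mazurkiewicz lemma. Its proof uses a map of the kind introduced by Nash \cite{Nash}.

\begin{lemma}
\label{lem:balance}
For $0\le i\le k$, let $f_i,g_i\colon\Sigma\times\Sigma\to[0,\infty)$ be continuous. Suppose $f_i(c,a)=0$ when $c_i=0$, and $g_i(c,a)=0$ when $a_i=0$. Then there is a point at which $f_0=\dots=f_k$ and $g_0=\dots=g_k$.
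\end{lemma}

\begin{proof}
Put $p_i=\max_jf_j-f_i\ge0$. Map $\Sigma\times\Sigma$ to itself by replacing $c_i$ with $(c_i+p_i)/(1+\sum_jp_j)$, and by treating $a$ in the same way using the $g_i$. Brouwer's theorem gives a fixed point, at which $p_i=c_i\sum_jp_j$ for all $i$.

Suppose $\sum_jp_j>0$ there, and choose $i$ with $f_i$ maximal. Then $p_i=0$, so $c_i=0$ and hence $f_i=0$. All the $f_j$ then vanish, and so do all the $p_j$, a contradiction. Thus the $f_i$ are equal, and the same argument applies to the $g_i$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

For $(c,a)\in\Sigma\times\Sigma$, let
\[
h=\sum_{i=1}^ka_i\psi_i,\qquad z=a_0d_c+\ii h,\qquad F=T(z).
\]
We will find $(c,a)$ with $Q(F)\ge0$ by splitting $F$ into pieces. The function $F$ is continuous on $M^o$. By \eqref{Txy}, $\Im F$ vanishes wherever $h$ or $d_c$ does, and $\Re F\ge0$ wherever $h=0$. In particular, $\Im F=0$ and $\Re F\ge0$ off $\bigcup_i\Omega_i$.

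For $1\le i\le k$, define
\[
Y_i^\pm=\{x\in\Omega_i:\pm e_{c,i}(x)>0\},\qquad R_i=\Omega_i\cap\{\Re F<0\},\qquad R_0=\{\Re F>0\}.
\]
Set $y_i^\pm=(\Im F)\mathbf 1_{Y_i^\pm}$ and $r_i=(\Re F)\mathbf 1_{R_i}$. By \eqref{restrict}, these functions belong to $W_0^{1,2}(Y_i^\pm)$ and $W^{1,2}_0(R_i)$ respectively. The sets $Y_i^\pm$ are disjoint and the $y_i^\pm$ add up to $\Im F$. Likewise, the sets $R_i$ are disjoint and the $r_i$ add up to $\Re F$. Hence
\begin{equation}
\label{split}
Q(F)=\sum_{i=1}^k\big(Q(y_i^+)+Q(y_i^-)\big)+\sum_{i=0}^kQ(r_i).
\end{equation}

Write $t_\pm=\max(\pm t,0)$. We have $r_0=(\Re F)_+$, while on $\Omega_i$
\[
y_i^\pm=\Im T\big(a_0(e_{c,i})_\pm+\ii a_i\psi_i\big),\qquad r_i=-(\Re F)_- .
\]
Taking positive parts is continuous on $W^{1,2}$. By Lemma~\ref{lem:double}, every term in \eqref{split} is therefore continuous in $(c,a)$.

We apply Lemma~\ref{lem:balance} to
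\[
f_0=\sum_{i=1}^k\big(Q(y_i^-)\big)_-,\qquad f_i=\big(Q(y_i^+)\big)_-\ \ (1\le i\le k),\qquad g_i=\big(Q(r_i)\big)_-\ \ (0\le i\le k).
\]
Hypotheses (i) and (ii) say that $f_i=0$ when $c_i=0$. If $a_0=0$, then $F=-h$ and $R_0$ is empty. If $a_i=0$ for some $i\ge1$, then $F=a_0d_c\ge0$ on $\Omega_i$ and $R_i$ is empty. So the lemma provides a point where the $f_i$ have a common value and the $g_i$ have a common value.

If the $g_i$ were positive there, then $R_0,\dots,R_k$ would be large, contradicting \eqref{P2}. If the $f_i$ were positive, then every $Y_i^+$ and at least one $Y_i^-$ would be large. Some $\Omega_i$ would then contain two disjoint large sets, which is also impossible. Thus both common values are zero, and \eqref{split} gives $Q(F)\ge0$.

If $z$ were a nonzero complex combination $\sum\zeta_i\psi_i$, we would have $F=\sum T(\zeta_i)\psi_i$ and $Q(F)=\sum|\zeta_i|^2Q(\psi_i)<0$. This rules out both $a_0=0$ and $d_c\in U\setminus\{0\}$. Since $q_\tau(h)\le0$, inequality \eqref{P3} now gives
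\[
0\le Q(F)\le4a_0^2\,q_\tau(d_c)+4q_\tau(h)\le4a_0^2\,q_\tau(d_c),
\]
so $q_\tau(d_c)\ge0$. This proves Proposition~\ref{prop:key}, and with it Theorem~\ref{thm:main}. \qed

\section{Sharpness of the threshold}
\label{sec:sharp}

We first construct the example of Theorem~\ref{thm:sharp} on a metric graph, and then thicken the graph to a surface.

\subsection{A weighted graph}

On a metric graph $G$ with edge weights $w_e>0$ we use the measure $w_e\,dx$ and the form $\sum_ew_e\int_e|f'|^2\,dx$, defined on functions continuous at the vertices. An eigenfunction then satisfies the Kirchhoff condition: at each vertex, the weighted sum of its outgoing derivatives is zero. A cut $\Gamma$ is a finite set of interior points of edges, at which functions are required to have opposite one-sided limits. We write $\lambda_n(G;\Gamma)$ for the resulting eigenvalues.

Fix $k\ge3$. For small $\delta>0$, put
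\[
\alpha=\delta^5,\qquad w=1-\tan\alpha\cot\delta=1+O(\delta^4).
\]
The graph $G_\delta$ has vertices $s_i$, $t_i$, $p_i$ and $o_{ij}$, where $i\in\bbZ_k$ and $j\in\{1,2\}$. The table lists its edges, each with an arclength coordinate $x$, and defines a function $\psi$.
\[
\begin{array}{c|c|c|c}
\text{edge}&\text{range of }x&\text{weight}&\psi\\\hline
s_i\to o_{ij}&[-\delta,\alpha]&w&|\sin x|\\
o_{ij}\to t_{i+j}&[\alpha,2\delta]&1&\sin x\\
t_i\to p_i&[2\delta,\pi/2]&2&\sin x\\
p_i\to s_i&[\pi/2,\pi-\delta]&2w&\sin x\\
o_{i1}\to o_{i2}&[-\delta,\delta]&1&|\sin x|\sin\alpha/\sin\delta
\end{array}
\]
Let $\Gamma$ be the zero set of $\psi$, that is, the points $x=0$ on the edges in the first and last rows.

\begin{lemma}
\label{lem:graph}
Given $\eta\in(0,1)$, the following hold for all sufficiently small $\delta$.
\begin{enumerate}
\item Both $\lambda_{k+1}(G_\delta;\varnothing)$ and $\lambda_{k+1}(G_\delta;\Gamma)$ exceed $4-\eta$.
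\item The eigenvalue $\lambda_k(G_\delta;\Gamma)$ equals $1$ and is simple, with eigenfunction $\psi$. This function has $k$ nodal domains, and each zero separates two different ones.
\item $G_\delta$ has a $k$-partition of energy less than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The edges in the first, second and last rows form a connected subgraph $K$ of total length $O(\delta)$. If $f$ has bounded $W^{1,2}$ norm, then its oscillation on $K$ is $O(\delta^{1/2})$ and its $L^2(K)$ norm tends to zero. As $\delta\to0$, such functions converge along subsequences, strongly in $L^2$ and weakly in $W^{1,2}$. The limits are functions on $k$ copies of $[0,\pi]$ that take a common value at all $2k$ endpoints. The spectrum of this limit problem begins with $0$, then $1$ with multiplicity $k-1$, then $4$. The min-max principle gives $\liminf\lambda_{k+1}(G_\delta;\varnothing)\ge4$.

In the presence of the cut, the oscillation bound holds for $|f|$. The triangle $s_io_{i1}o_{i2}$ contains three points of $\Gamma$, so a real function $f$ must vanish somewhere on it. The limit functions therefore vanish at all endpoints. The limit spectrum now begins with $1$ with multiplicity $k$, then $4$.

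(2) The function $\psi$ is continuous and solves $-\psi''=\psi$ away from $\Gamma$ and the vertices. It becomes smooth across a point of $\Gamma$ after a change of sign on one side. The Kirchhoff conditions at $s_i$, $t_i$ and $p_i$ are immediate. At $o_{ij}$ the condition is
\[
-w\cos\alpha+\cos\alpha-\sin\alpha\cot\delta=0,
\]
which holds by the choice of $w$. So $\psi$ is an eigenfunction with eigenvalue $1$. Its $i$th nodal domain contains $t_i$, $p_i$, $s_i$, $o_{i-1,1}$ and $o_{i-2,2}$. The zero on $s_io_{ij}$ separates domains $i$ and $i+j$, and the zero on $o_{i1}o_{i2}$ separates domains $i+1$ and $i+2$. These are different because $k\ge3$.

Let $U_\Gamma$ be spanned by the restrictions of $\psi$ to its nodal domains, and let $E$ be the eigenspace for $1$. The form $q_1$ vanishes on $U_\Gamma+E$, so this space has dimension at most $k$ by (1). Hence $E\subset U_\Gamma$ and $\lambda_k(G_\delta;\Gamma)=1$. Matching derivatives at $\Gamma$ forces the $k$ coefficients of an element of $E$ to agree, so $E=\bbR\psi$.

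(3) Remove the point $x=\delta$ from each edge $o_{ij}t_{i+j}$. This leaves $k$ components, the $i$th of which contains $t_i$, $p_i$, $s_i$, $o_{i1}$ and $o_{i2}$. On it, let $f$ be the constant $\sin(\delta-\alpha)$ on the edge $o_{i1}o_{i2}$, and $|\sin(x-\delta)|$ elsewhere. Then $f$ is continuous and vanishes at the removed points.

If $w$ were $1$, the part outside $o_{i1}o_{i2}$ would contribute $2\int_0^\pi(\cos^2x-\sin^2x)\,dx=0$ to $q_1(f)$. Therefore
\[
q_1(f)=-2\delta\sin^2(\delta-\alpha)+O(\delta^4)=-2\delta^3+O(\delta^4)<0.\qedhere
\]
\end{proof}

\subsection{From graphs to surfaces}

Let $G$ be a connected weighted graph with a cut $\Gamma$. For each vertex $v$, fix a sphere $Y_v$ with one hole for each edge $e$ at $v$. Give it a smooth metric that is a product near the boundary, with the corresponding boundary circle of length $w_e$. Replace each vertex $v$ by $Y_v$ scaled by $\epsilon$, and each edge $e$ by the flat tube $e\times(\bbR/\epsilon w_e\bbZ)$. Gluing these pieces compatibly with orientations gives a smooth closed surface $M_\epsilon$. Let $\Gamma_\epsilon$ be the union of the circles over $\Gamma$.

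The convergence of eigenvalues for such surfaces is well known when there is no cut; see \cite{CdV,EP}. We include the argument because we also need the nodal sets.

\begin{lemma}
\label{lem:thick}
For each $n$, $\lambda_n(\Gamma_\epsilon)\to\lambda_n(G;\Gamma)$ as $\epsilon\to0$. Suppose also that $\lambda_n(G;\Gamma)$ is simple and that its eigenfunction $\psi$ vanishes at no vertex. Then, for small $\epsilon$, the nodal set of the $n$th eigenfunction on $M_\epsilon$ consists of one smooth loop around the tube near each zero of $\psi$.
\end{lemma}

\begin{proof}
We divide all norms squared and forms on $M_\epsilon$ by $\epsilon$. A function on $G$ lifts to a function that is constant on each circle and each vertex piece. Lifting preserves the form and changes the squared $L^2$ norm by $O(\epsilon)$. Hence $\limsup\lambda_n(\Gamma_\epsilon)\le\lambda_n(G;\Gamma)$.

Conversely, let $u=u_\epsilon$ have bounded normalized $W^{1,2}$ norm, so that $\int|\nabla u|^2\,dV=O(\epsilon)$. Let $\bar u$ be its mean over the circles. The energy of $\bar u$ on the edges is at most the normalized energy of $u$. By the Poincar\'e inequality on circles, $u-\bar u$ tends to zero on the tubes in the normalized $L^2$ norm.

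Next we use the Poincar\'e and trace inequalities on $Y_v$, together with the scale invariance of the Dirichlet integral. They show that the values of $\bar u$ at the ends adjacent to $v$ differ by $O(\epsilon^{1/2})$ from the mean of $u$ on the vertex piece, and that this piece carries normalized mass $O(\epsilon)$. Along a subsequence, $\bar u$ thus converges uniformly, and weakly in $W^{1,2}$, to an element of the form domain on $G$. Inner products converge and the energy is lower semicontinuous, so min-max gives $\liminf\lambda_n(\Gamma_\epsilon)\ge\lambda_n(G;\Gamma)$.

Now let $u$ be the normalized $n$th eigenfunction. Testing against lifted functions shows that each limit of $\bar u$ is a normalized eigenfunction for $\lambda_n(G;\Gamma)$. By simplicity we may assume $\bar u\to\psi$.

After dilation by $1/\epsilon$, the surfaces have uniformly bounded geometry. Up to local changes of sign, $u$ solves $-\Delta u=\epsilon^2\lambda_n(\Gamma_\epsilon)u$ on them, with Dirichlet integral $O(\epsilon)$ and bounded local means. Interior elliptic estimates show that its oscillation on balls of fixed small radius is $O(\epsilon^{1/2})$. So $|u|$ converges uniformly to the lift of $|\psi|$, and the zeros of $u$ lie near those of $\psi$.

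Finally, on each tube we undo the sign changes and separate variables. The mean solves $-\bar u''=\lambda_n(\Gamma_\epsilon)\bar u$, so it converges in $C^1$. At a fixed distance from the ends of the tube, $u-\bar u$ and its gradient are $O(e^{-\kappa/\epsilon})$ for some $\kappa>0$. The zeros of $\psi$ are simple, so near each of them $u$ is strictly monotone along the tube and changes sign. Its zero set there is a graph over the circle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume $\eta<1$. Fix $\delta$ as in Lemma~\ref{lem:graph}, and apply Lemma~\ref{lem:thick} to $G_\delta$ with the cuts $\Gamma$ and $\varnothing$. For small $\epsilon$, the eigenvalue $\lambda=\lambda_k(\Gamma_\epsilon)$ is simple, and both $\lambda_{k+1}(M_\epsilon)$ and $\lambda_{k+1}(\Gamma_\epsilon)$ exceed $(4-\eta)\lambda$. The corresponding eigenfunction has $k$ nodal domains, so it is Courant sharp, and its nodal partition has no cracks.

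Lifting the partition and test functions of Lemma~\ref{lem:graph}(3) gives $\limsup_{\epsilon\to0}\fL_k(M_\epsilon)<1$. Since $\lambda\to1$, the nodal partition is not minimal for small $\epsilon$.
\end{proof}

\section{Higher dimensions and other thresholds}
\label{sec:gen}

The proof of \eqref{main} used the cut and the dimension only to establish \eqref{super}. It also leaves some freedom in the choice of $Q$. For a bounded potential $V$, let $\lambda_1[V]$ and $\fL_{k+1}[V]$ denote the first eigenvalue on $M$ and the minimal $(k+1)$-partition energy for $-\Delta+V$.

\begin{theorem}
\label{thm:gen}
Let $M$ be a compact, connected Riemannian manifold of any dimension. Let $\psi_1,\dots,\psi_k\in W^{1,2}_0(M^o)$ be nonzero, nonnegative and continuous on $M^o$, with disjoint positivity sets $\Omega_i$ and $\sum\|\psi_i\|_{L^2}^2=1$. Assume that they satisfy \eqref{super}. Suppose there are a number $\tau\ge\lambda$ and a bounded function $V>0$ such that
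\begin{equation}
\label{V}
\lambda_1[V]\ge\tau,\qquad\fL_{k+1}[-3V]\ge\tau .
\end{equation}
Then $\Lambda(\tilde P)\ge\lambda+(\tau-\lambda)D(\tilde P)$ for every $\tilde P\in\cP_k$. If $\Lambda(\tilde P)<\tau$, then \eqref{temple} holds for some labeling of $\tilde P$.
\end{theorem}

The constant potential $V=\tau_k-\lambda_1(M)$ satisfies \eqref{V} with $\tau=\tau_k$, so this contains Theorem~\ref{thm:main}(1).

\begin{proof}
Redefine $Q(f)=q_\tau(f)-3\langle Vf,f\rangle$. The proofs of Proposition~\ref{prop:key} and Theorem~\ref{thm:main}(1) use only three properties of this form, namely \eqref{P1}, \eqref{P2} and \eqref{P3}. The first holds because $V>0$, and the second follows from $\fL_{k+1}[-3V]\ge\tau$. For the third, \eqref{grad} and $\lambda_1[V]\ge\tau$ give
\[
Q\big(T(z)\big)=4q_\tau(z)-3\Big(q_\tau(|z|)+\big\langle V|z|,|z|\big\rangle\Big)\le4q_\tau(z).\qedhere
\]
\end{proof}

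\section{Applications}
\label{sec:app}

In each example, $P$ is a tiling of $M$ by isometric subdomains with no cracks. Symmetry forces the normalized groundstates to have equal outward normal derivatives on the two sides of every interface. By Green's formula, their sum is then an eigenfunction of $-\DP$ with nodal partition $P$. To conclude that $P$ is the unique minimal partition, it is enough by \eqref{tau} to check that
\begin{equation}
\label{check}
\Lambda(P)<\tfrac34\lambda_1(M)+\tfrac14\lambda_{k+1}(M).
\end{equation}

\subsection{Hyperbolic surfaces}

The seams of a hyperbolic pair of pants are the three shortest arcs joining distinct boundary geodesics. We use the theorem of Otal and Rosas \cite{OR}, which in our numbering states that $\lambda_{2g-1}(M)>1/4$ on every closed hyperbolic surface of genus $g$.

\begin{proof}[Proof of Theorem~\ref{thm:pants}]
Let $\Omega$ be the pair of pants with three boundary lengths equal to $L$. Its groundstate is invariant under all isometries of $\Omega$. The normal derivative is therefore the same function, on each boundary geodesic, of the distance to the nearest endpoint of a seam. So the normal derivatives match across the interfaces. With $k=2g-2$, condition \eqref{check} will follow if $\lambda_1(\Omega)\le1/16$.

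Define $R$ by $\sinh R\,\sinh(L/2)=1$, so that $\sech R=\tanh(L/2)\le L/2$. By the collar theorem \cite[Thm.~4.1.1]{Bus}, the $R$-neighborhoods of the boundary geodesics are disjoint cylinders. Each has metric $dr^2+\cosh^2r\,ds^2$, where $r$ is the distance to $\p\Omega$ and $s\in\bbR/L\bbZ$. Take $f=\tanh(\min(r,R))$. Since $\Omega$ has area $2\pi$,
\begin{align*}
\int_\Omega|\nabla f|^2\,dV&\le3L\int_0^\infty\sech^3r\,dr=\frac{3\pi L}4,\\
\int_\Omega(1-f^2)\,dV&\le3L\int_0^\infty\sech r\,dr+2\pi\sech^2R\le\frac{3\pi L+\pi L^2}2 .
\end{align*}
For $L\le1/7$ it follows that
\[
\lambda_1(\Omega)\le\frac{3L}{8-6L-2L^2}\le\frac{21}{348}<\frac1{16}.\qedhere
\]
\end{proof}

\subsection{Planar domains}

The next example is Euclidean, and its partition has an odd point when $k$ is odd. Fix $k\ge3$ and $0<\beta<2\pi/k$. Let $M_\epsilon\subset\bbR^2$ be the union of the disk $\{r\le\epsilon\}$ and the $k$ sectors $\{r\le1,\ |\theta-2\pi j/k|\le\beta/2\}$.

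\begin{theorem}
For small $\epsilon$, the $k$ segments $\{r\le\epsilon,\ \theta=(2j+1)\pi/k\}$ generate the unique minimal $k$-partition of $M_\epsilon$.
\end{theorem}

\begin{proof}
Reflection in each segment preserves $M_\epsilon$ and exchanges the adjacent subdomains, so the normal derivatives match. Each subdomain contains an open sector $A$ of radius $1$ and angle $\beta$, so $\Lambda(P)\le\lambda_1(A)$.

As $\epsilon\to0$, any weak $W^{1,2}(\bbR^2)$ limit of functions supported in $M_\epsilon$ vanishes outside the sectors, and hence has zero trace on the boundary of each. By min-max, the eigenvalues of $M_\epsilon$ converge to those of $k$ disjoint copies of $A$. The right side of \eqref{check} thus tends to $\frac34\lambda_1(A)+\frac14\lambda_2(A)>\lambda_1(A)$.
\end{proof}

\subsection{The disk, sphere, torus and cylinder}

We end with the four surfaces considered in \cite{BCCM}, each with its standard metric $g_0$. For $k\ge3$, let $P$ consist of $k$ equal sectors of the disk, $k$ equal lunes of the sphere, or $k$ equal vertical strips of a rectangular torus or cylinder. We also allow the partitions of the sphere by the faces of a regular polyhedron. Choose points $x_i\in\Omega_i$ that are permuted by the reflections in the interfaces.

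Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and set
\[
\rho_\epsilon(x)=\epsilon+\epsilon^{-2}\sum_{i=1}^k\chi\big(\dist(x,x_i)/\epsilon\big).
\]

\begin{theorem}
In each of these cases, $P$ is the unique minimal $k$-partition for the metric $\rho_\epsilon g_0$ when $\epsilon$ is sufficiently small.
\end{theorem}

\begin{proof}
The reflections remain isometries, so the normal derivatives match. The Dirichlet integral is conformally invariant. Testing with a logarithmic cutoff equal to $1$ on the $g_0$-ball $B_\epsilon(x_i)$ gives $\Lambda(P)=O(1/|\log\epsilon|)$.

Now let $f$ have mean zero on each $B_\epsilon(x_i)$, all integrals being taken with respect to $g_0$. The Poincar\'e inequality gives
\[
\epsilon^{-2}\int_{B_\epsilon(x_i)}f^2\le C\int_{B_\epsilon(x_i)}|\nabla f|^2,\qquad\int_Mf^2\le C|\log\epsilon|^2\int_M|\nabla f|^2,
\]
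where the second bound comes from comparing means on $O(|\log\epsilon|)$ dyadic balls about $x_1$. Hence $\int\rho_\epsilon f^2\le C'\int|\nabla f|^2$ on a subspace of codimension $k$, with $C'$ independent of $\epsilon$. Thus $\lambda_{k+1}(M)\ge1/C'$ for the metric $\rho_\epsilon g_0$, and \eqref{check} holds for small $\epsilon$.
\end{proof}

\end{document}
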